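# A Short Proof of the Distance Bounds in Approximate Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Samorodnitsky estimated the cardinality of a subset of the Boolean cube, from above and from below, by the average distance from a point of the cube to the subset. We give a short self-contained proof of their estimates, with the original constants, for the Hamming distance and for its randomized version. The upper bound for the Hamming distance, first deduced from Harper's isoperimetric theorem, is reduced to the fact that a product of two non-negative numbers is non-negative.

## 1. Introduction

Suppose that a non-empty subset $A$ of the Boolean cube $\{0,1\}^n$ is too large to list, but that we can find the Hamming distance from any given point to $A$. Random sampling then gives the average distance $\Delta(A)$ from a point of the cube to $A$, and we would like to turn this number into an estimate of $|A|$. The main theorem of [Barvinok and Samorodnitsky 01], Theorem 3.9 there, states that

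$$1-H\Bigl(\frac12-\rho\Bigr)\le \frac{\log_2|A|}{n}\le H(\rho),\qquad\text{where}\quad \rho=\frac12-\frac{\Delta(A)}{n} \tag{1.1}$$

and $H$ is the binary entropy function. Theorem 4.5 of the same paper gives related bounds for a randomized distance, better suited to small sets. We prove both theorems in full.

**(1.2) Example: Permanents.** At every vertex on one side of a bipartite graph, label the incident edges by distinct binary strings of equal length. The perfect matchings then form a subset $A$ of a Boolean cube, and finding the distance from a point to $A$ is an assignment problem. Thus (1.1) yields polynomial time estimates for the permanent of a 0-1 matrix, see Section 5 of [Barvinok and Samorodnitsky 01].

The difficulty lies in the upper bounds. The original proof of (1.1) applies Harper's theorem [Harper 66] to the powers $A\times\dots\times A$ and passes to the limit by the Law of Large Numbers. The randomized distance is treated there by a separate and longer induction, modeled on [Talagrand 95].

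The shortest published argument we know that covers both upper bounds is the proof of Theorem 4.2 in [Barvinok and Samorodnitsky 07]. It cuts $A$ into two halves, writes $\ln|A|$ as a weighted average involving the logarithms of their sizes, and optimizes the weights according to the ratio of these sizes. A descent through the binary tree of $A$, see [Barvinok 97] and Lemma 1 of [Kuck *et al.* 18], gives the weaker bound $H(2\rho)$ in place of $H(\rho)$. The bound $H(\rho)$ can also be obtained from martingale inequalities [Hoeffding 63], [McDiarmid 89] or from the coupling of [Marton 86]; we return to these in Section 4.

Our main idea is to take no logarithms and never to compare the sizes of the halves. We add them, as in the familiar inductive proof of the Sauer–Shelah lemma. For the Hamming distance, the induction step then becomes

$$t^u+t^v\le 1+t\qquad\text{for}\quad 0<t\le1,\quad u,v\ge0,\quad u+v\ge1 .$$

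What we contribute is this way of closing the induction. The bounds themselves are known. So are the inequalities relating the average distances of a set and its halves, which we prove again below: see Lemma 6.7 of [Barvinok and Samorodnitsky 01] and Lemma 4.4 of [Barvinok and Samorodnitsky 07]. Similar conditions on $u$ and $v$ define the quasi-balanced trees of [Filmus *et al.* 23]. For the lower bounds we use the standard argument behind the finite class lemma of [Massart 00]. None of the cited results is used in our proofs.

The plan of the paper is as follows.

In Section 2, we prove (1.1).

In Section 3, we prove the bounds for the randomized distance.

In Section 4, we compare the argument with the earlier ones and show that it also shortens the proof of the general theorem of [Barvinok and Samorodnitsky 07].

## 2. Cardinality and the Hamming Distance

**(2.1) Definitions.** Let $C_n=\{0,1\}^n$, with $C_0$ a single point, and let $\operatorname{dist}(x,y)$ be the number of coordinates in which $x$ and $y$ differ. For a non-empty set $A\subset C_n$, let $\operatorname{dist}(x,A)=\min_{a\in A}\operatorname{dist}(x,a)$ and let

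$$\Delta(A)=\frac1{2^n}\sum_{x\in C_n}\operatorname{dist}(x,A),\qquad \Gamma(A)=\frac n2-\Delta(A).$$

The average distance to a single point is $n/2$, so $0\le\Gamma(A)\le n/2$.

Let $H(y)=-y\log_2y-(1-y)\log_2(1-y)$, with $H(0)=0$. For $0<y\le1/2$, substitution gives

$$(1+t)\,t^{-y}=2^{H(y)}\qquad\text{at}\quad t=\frac{y}{1-y}. \tag{2.1.1}$$

For $y=0$, the equality holds in the limit $t\to+0$.

**(2.2) Theorem.** *Let $n\ge1$, let $A\subset C_n$ be non-empty and let $\rho=\Gamma(A)/n$. Then*

$$1-H\Bigl(\frac12-\rho\Bigr)\le \frac{\log_2|A|}{n}\le H(\rho).$$

**(2.3) The idea of the proof.** Think of $\Gamma(A)$ as the radius of $A$. A Hamming ball of radius $r$ has at most $(1+t)^nt^{-r}$ points for every $0<t\le 1$, and when it is cut into two halves, the radius drops by $0$ in one half and by $1$ in the other. For an arbitrary set, the two drops of $\Gamma$ are non-negative and add up to at least $1$. This is enough for the same estimate to hold.

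**(2.4) Lemma.** *For every non-empty $A\subset C_n$ and every $0<t\le1$,*

$$\frac{2^n\,t^{\Delta(A)}}{(1+t)^n}\le|A|\le(1+t)^n\,t^{-\Gamma(A)}.$$

*Proof.* The lower bound follows from the inequality between the geometric and arithmetic means:

$$2^nt^{\Delta(A)}\le\sum_{x\in C_n}t^{\operatorname{dist}(x,A)}\le\sum_{a\in A}\sum_{x\in C_n}t^{\operatorname{dist}(x,a)}=|A|\,(1+t)^n.$$

We prove the upper bound by induction on $n$. For $n=0$ it reads $1\le1$. For $n\ge1$, consider the halves

$$A_j=\{x\in C_{n-1}:\ (x,j)\in A\},\qquad j=0,1.$$

For each non-empty half, let $u_j=\Gamma(A)-\Gamma(A_j)=\frac12+\Delta(A_j)-\Delta(A)$. For all $x\in C_{n-1}$ we have

$$\operatorname{dist}\bigl((x,j),A\bigr)\le\operatorname{dist}(x,A_j)\qquad\text{and}\qquad \operatorname{dist}\bigl((x,1-j),A\bigr)\le\operatorname{dist}(x,A_j)+1 .$$

Averaging these two inequalities over $x$ gives $\Delta(A)\le\Delta(A_j)+\frac12$, that is, $u_j\ge0$. If both halves are non-empty, averaging the first inequality over $x$ and $j$ gives $2\Delta(A)\le\Delta(A_0)+\Delta(A_1)$, that is, $u_0+u_1\ge1$.

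By the induction hypothesis,

$$|A|=|A_0|+|A_1|\le(1+t)^{n-1}\,t^{-\Gamma(A)}\sum_{j:\,A_j\ne\emptyset}t^{u_j}.$$

If the sum has one term, it is at most $1$. If it has two, then

$$t^{u_0}+t^{u_1}=1+t^{u_0+u_1}-(1-t^{u_0})(1-t^{u_1})\le1+t. \qquad\square$$

*Proof of Theorem 2.2.* In Lemma 2.4 we have $\Gamma(A)=n\rho$ and $\Delta(A)=n(\frac12-\rho)$. Apply (2.1.1) with $y=\rho$ to the upper bound and with $y=\frac12-\rho$ to the lower bound. $\square$

## 3. Cardinality and the Randomized Hamming Distance

**(3.1) Definitions.** Fix $0<p\le1$. Let $x=(\xi_1,\dots,\xi_n)$ be uniform in $C_n$, and let $l=(\lambda_1,\dots,\lambda_n)$ be a vector of 0-1 random variables, independent of each other and of $x$, with $\mathbf P\{\lambda_i=1\}=p$. For $a=(\alpha_1,\dots,\alpha_n)\in C_n$ and a non-empty $A\subset C_n$, let

$$d_l(x,a)=\sum_{i:\ \xi_i\ne\alpha_i}\lambda_i,\qquad d_l(x,A)=\min_{a\in A}d_l(x,a),$$

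$$\Delta(A,p)=\mathbf E\,d_l(x,A),\qquad\Gamma(A,p)=\frac{pn}2-\Delta(A,p).$$

For a fixed $a$, the number $d_l(x,a)$ is a sum of $n$ independent 0-1 variables of mean $p/2$. In particular, $0\le\Gamma(A,p)\le pn/2$.

The following result is Theorem 4.5 of [Barvinok and Samorodnitsky 01].

**(3.2) Theorem.** *Let $n\ge1$, let $A\subset C_n$ be non-empty and let $\rho=\Gamma(A,p)/n$. Then*

$$\frac{\rho^2}{p}\le\frac{\ln|A|}{n}. \tag{3.2.1}$$

*If $\rho\le1/4$ and*

$$p\ge\frac{\ln2+\ln(1-2\rho)}{\ln(1-2\rho)-\ln(2\rho)}, \tag{3.2.2}$$

*then*

$$\frac{\ln|A|}{n}\le2\rho\ln\frac1{2\rho}+(1-2\rho)\ln\frac1{1-2\rho}. \tag{3.2.3}$$

At $\rho=0$ and $\rho=1/4$ the fraction in (3.2.2) is undefined, and we prove (3.2.3) with no condition on $p$. The proof rests on an extension of Lemma 2.4.

**(3.3) Lemma.** *Let $0<t\le1$ and let $K=\max\{1+t,\ 2t^{p/2}\}$. For every non-empty $A\subset C_n$,*

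$$\frac{t^{\Delta(A,p)}}{\bigl(1-p(1-t)/2\bigr)^n}\le|A|\le K^n\,t^{-\Gamma(A,p)}.$$

*Proof.* As before, the lower bound follows from the inequality of the means:

$$t^{\Delta(A,p)}\le\mathbf E\,t^{d_l(x,A)}\le\sum_{a\in A}\mathbf E\,t^{d_l(x,a)}=|A|\bigl(1-p(1-t)/2\bigr)^n.$$

For the upper bound we use induction on $n$, the case $n=0$ being trivial. Let $A_0,A_1$ be the halves of $A$. Write $\Gamma=\Gamma(A,p)$, and $\Gamma_j=\Gamma(A_j,p)$ for a non-empty half. Flipping the last coordinate if necessary, we assume that $A_0$ is non-empty and that $\Gamma_0\ge\Gamma_1$ if $A_1$ is non-empty too.

Let $x'$ and $l'$ consist of the first $n-1$ coordinates of $x$ and $l$. For a non-empty $A_j$,

$$d_l(x,A)\le d_{l'}(x',A_j)+\lambda_n|\xi_n-j|. \tag{3.3.1}$$

Taking expectations with $j=0$, we get $\Gamma\ge\Gamma_0$. Since $K\ge1$, this completes the induction step when $A_1$ is empty.

Suppose that $A_1$ is non-empty. Use (3.3.1) with $j=1$ if $\lambda_n=\xi_n=1$, and with $j=0$ otherwise. The last term then always vanishes. The first case has probability $p/2$ and is independent of $(x',l')$, so

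$$\Delta(A,p)\le\Bigl(1-\frac p2\Bigr)\Delta(A_0,p)+\frac p2\,\Delta(A_1,p),\qquad\text{that is,}\qquad\Gamma\ge\Gamma_0+\frac p2\bigl(1-(\Gamma_0-\Gamma_1)\bigr).$$

Let $s=\min\{1,\Gamma_0-\Gamma_1\}$. Then $\Gamma_1\le\Gamma_0-s$, and our two bounds for $\Gamma$ give $\Gamma_0\le\Gamma-p(1-s)/2$. By the induction hypothesis,

$$|A|=|A_0|+|A_1|\le K^{n-1}t^{-\Gamma_0}(1+t^s)\le K^{n-1}t^{-\Gamma}\cdot t^{p(1-s)/2}(1+t^s).$$

The factor $t^{p(1-s)/2}(1+t^s)$ is a sum of two exponentials in $s$, hence convex. It equals $2t^{p/2}$ at $s=0$ and $1+t$ at $s=1$, so it is at most $K$ for $0\le s\le1$. $\square$

*Proof of Theorem 3.2.* Put $t=e^{-\tau}$, $\tau\ge0$, in the lower bound of Lemma 3.3. Since $-\ln(1-z)\ge z$ and $1-e^{-\tau}\ge\tau-\tau^2/2$,

$$\frac{\ln|A|}n\ge-\tau\Bigl(\frac p2-\rho\Bigr)+\frac p2\bigl(1-e^{-\tau}\bigr)\ge\tau\rho-\frac{p\tau^2}4 .$$

The choice $\tau=2\rho/p$ gives (3.2.1).

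Inequality (3.2.3) says that $|A|\le2^{nH(2\rho)}$. This is trivial for $\rho=1/4$, and for $\rho=0$ it follows from Lemma 3.3 as $t\to+0$. For $0<\rho<1/4$, let $r=2\rho/(1-2\rho)$, so that $0<r<1$. Condition (3.2.2) reads

$$p\ln\frac1r\ge\ln\frac2{1+r},\qquad\text{that is,}\qquad 2r^p\le1+r.$$

Hence for $t=r^2$ we have $K=\max\{1+r^2,\ 2r^p\}\le1+r$. Lemma 3.3 and (2.1.1) with $y=2\rho$ now give

$$|A|\le\bigl((1+r)\,r^{-2\rho}\bigr)^n=2^{nH(2\rho)}.\qquad\square$$

## 4. Concluding Remarks

*Martingales and couplings.* The upper bound of Theorem 2.2 is within reach of two standard methods. One forms the martingale of conditional means of $\operatorname{dist}(x,A)$, bounds its increments, estimates its exponential moment and applies Markov's inequality. The other couples a uniform point of $A$ with a uniform point of the cube, coordinate by coordinate, and uses the chain rule for entropy and the concavity of $H$.

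Both arguments are short, but the induction in Lemma 2.4 needs less: no auxiliary random process, no entropy and no convexity. It also extends to the randomized distance with the right constants. By contrast, the martingale bound applied directly to the $p$-Lipschitz function $x\mapsto\mathbf E_l\,d_l(x,A)$ gives only $|A|\le 2^{nH(\rho/p)}$. This is weaker than (3.2.3) when $p<1/2$, the range of interest for small sets.

*General random weights.* The comparison with [Barvinok and Samorodnitsky 07] is clearest in the setting of that paper. Let $\gamma_1,\dots,\gamma_n$ be independent copies of a symmetric random variable $\gamma$ with finite mean, let $\tau>0$, and now let

$$\Gamma(A)=\mathbf E\max_{a\in A}\sum_{i=1}^n\gamma_i\alpha_i,\qquad g(s)=\ln\bigl(1+e^{-\tau s}\bigr)-\tau\,\mathbf E\max\{\gamma-s,0\},\qquad G=\sup_{s\ge0}g(s).$$

Part (1) of their Theorem 4.2 states that $|A|\le e^{nG+\tau\Gamma(A)}$ for every non-empty $A\subset C_n$. Adding the halves proves this as well.

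The case $n=0$ is trivial. Flipping a coordinate does not change $\Gamma$, and $G\ge g(+\infty)=0$, so the induction step is immediate if one half is empty. Otherwise, we may assume that $s=\Gamma(A_0)-\Gamma(A_1)\ge0$. Maximizing over $A_1$ when $\gamma_n>s$ and over $A_0$ otherwise, we get $\Gamma(A)\ge\Gamma(A_0)+\mathbf E\max\{\gamma-s,0\}$. Therefore,

$$|A|=|A_0|+|A_1|\le e^{(n-1)G+\tau\Gamma(A_0)}\bigl(1+e^{-\tau s}\bigr)\le e^{(n-1)G+\tau\Gamma(A)+g(s)}\le e^{nG+\tau\Gamma(A)}.$$

This line replaces their Lemma 4.5, with its averaging of logarithms, optimization and integration by parts. It also removes the need to reduce to continuous distributions.

## References

Statement numbers refer to the arXiv versions where these are listed.

[Barvinok 97] A. Barvinok, Approximate counting via random optimization, *Random Structures & Algorithms* **11** (1997), 187–198.

[Barvinok and Samorodnitsky 01] A. Barvinok and A. Samorodnitsky, The distance approach to approximate combinatorial counting, *Geom. Funct. Anal.* **11** (2001), 871–899; arXiv:math/0005263 (May 2000).

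[Barvinok and Samorodnitsky 07] A. Barvinok and A. Samorodnitsky, Random weighting, asymptotic counting, and inverse isoperimetry, *Israel J. Math.* **158** (2007), 159–191; arXiv:math/0302177.

[Filmus *et al.* 23] Y. Filmus, S. Hanneke, I. Mehalel and S. Moran, Optimal prediction using expert advice and randomized Littlestone dimension, *Proc. COLT 2023*; arXiv:2302.13849.

[Harper 66] L. H. Harper, Optimal numberings and isoperimetric problems on graphs, *J. Combinatorial Theory* **1** (1966), 385–393.

[Hoeffding 63] W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* **58** (1963), 13–30.

[Kuck *et al.* 18] J. Kuck, A. Sabharwal and S. Ermon, Approximate inference via weighted Rademacher complexity, *Proc. AAAI 2018*; arXiv:1801.09028.

[Marton 86] K. Marton, A simple proof of the blowing-up lemma, *IEEE Trans. Inform. Theory* **32** (1986), 445–446.

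[Massart 00] P. Massart, Some applications of concentration inequalities to statistics, *Ann. Fac. Sci. Toulouse Math.* (6) **9** (2000), 245–303.

[McDiarmid 89] C. McDiarmid, On the method of bounded differences, in: *Surveys in Combinatorics 1989*, London Math. Soc. Lecture Note Ser. **141**, Cambridge Univ. Press, 1989, 148–188.

[Talagrand 95] M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, *Inst. Hautes Études Sci. Publ. Math.* **81** (1995), 73–205.
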